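\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf e}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Di}{\mathrm D}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\hd}{\hat d}
\newcommand{\eps}{\epsilon}

\title{The scaling limit of unlabelled unrooted trees with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform unlabelled unrooted tree with a given degree sequence. If it has $m\to\infty$ vertices of degree at least three and $o(m^{3/2})$ vertices of degree two, then it converges after rescaling to the Brownian continuum random tree, however large its degrees are. The exponent $3/2$ is optimal. For arbitrary degree sequences with $m\to\infty$ we give necessary and sufficient conditions for this convergence, in the Gromov--Prokhorov and in the Gromov--Hausdorff--Prokhorov sense. We also prove a sub-Gaussian bound for the diameter with absolute constants.
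\end{abstract}

\section{Introduction and main results}

Sampling a tree from its isomorphism classes gives a different law from sampling a labelled tree, because a typical tree has many automorphisms. Aldous \cite{Al} conjectured that the continuum random tree (CRT) is the scaling limit in the unlabelled case as well. For rooted trees this was proved, in increasing generality, by Marckert and Miermont \cite{MM}, Haas and Miermont \cite{HM}, and Panagiotou and Stufler \cite{PS}. Stufler \cite{S19} settled the unrooted case. For each fixed set $\Omega$ of admissible degrees he obtained Gromov--Hausdorff convergence at scale $\sqrt n$, and a sub-Gaussian bound for the diameter with constants depending on $\Omega$. He later sharpened the comparison between rooted and unrooted trees \cite{S25}.

In all these results the class of trees is fixed and the degrees take their typical frequencies. For labelled trees much more is known: the whole degree sequence may be prescribed \cite{BM,BR,AD}. We know of no such limit theorem for unlabelled trees, although their enumeration by degrees goes back to Harary and Prins \cite{HP}. The present work determines when the CRT appears in this model.

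For each $n$, possibly along a subsequence, we fix the degree sequence of a tree with $n$ vertices. We let $\mT$ be uniform among the unlabelled unrooted trees with this degree sequence. We write $n_h$ for the number of vertices of degree $h$, and $q=n_2$. Vertices of degree at least $3$ are \emph{branch vertices}. Their number is $m$, their degrees are $d_1\ge\dots\ge d_m$, and $\mm$ is the uniform probability measure on them.

\begin{theorem}\label{te:main}
Suppose that $m\to\infty$ and $q=o(m^{3/2})$. Then there are numbers $a_n>0$ such that
\begin{equation}\label{eq:conv}
(\mT,a_n^{-1}d_{\mT},\mm)\xrightarrow{d}(\CRT,d_{\CRT},\mm_{\mathsf e})
\end{equation}
in the Gromov--Hausdorff--Prokhorov sense. If $q=O(m)$, then $a_n\asymp\sqrt m$. If $n_h/n\to p_h$ for all $h$ and $p_1+p_2<1$, then $a_n/\sqrt n$ tends to a constant that depends only on $(p_h)_h$.

Moreover, there are absolute constants $C,c>0$ such that for every degree sequence with $m\ge1$ and all $x\ge0$ the diameter satisfies
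\begin{equation}\label{eq:tail}
\bP(\Di(\mT)\ge x)\le C\exp\bigl(-c\,mx^2/(m+q)^2\bigr).
\end{equation}
\end{theorem}

Nothing is assumed about the degrees $d_v$. In a labelled tree with otherwise bounded degrees, a single vertex of degree $\sqrt n$ already changes the limit \cite{BR}. An unlabelled tree gains no entropy from permuting the subtrees around a vertex, and so a vertex of large degree is surrounded almost entirely by leaves. Vertices of degree two counteract this, since they turn leaves into paths of different lengths.

Our second result measures this effect by truncating the degrees. Let $L\ge1$ be the solution of
\[
L\sum_{v=1}^m\min(d_v,L)=m+q .
\]
Set $\hd_v=\min(d_v,L)$ and
\[
\Delta=\max_v\hd_v,\qquad S=\sum_v\hd_v,\qquad \Sigma^2=\sum_v\hd_v^2,\qquad
\psi(l)=\sum_v\min\Bigl(\frac{l\hd_v}{\Sigma},\frac{l^2\hd_v^2}{\Sigma^2}\Bigr).
\]
Note that $\Delta\le L\le1+q/m$ and $m\le S\le\Sigma^2\le LS=m+q$.

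\begin{theorem}\label{te:iff}
Suppose only that $m\to\infty$.
\begin{enumerate}[a)]
\item The limit \eqref{eq:conv} holds in the Gromov--Prokhorov sense for some sequence $(a_n)$ if and only if $\Delta=o(\Sigma)$. In this case $a_n\asymp(m+q)/\Sigma$.
\item It holds in the Gromov--Hausdorff--Prokhorov sense for some sequence $(a_n)$ if and only if $\Delta=o(\Sigma)$ and
\begin{equation}\label{eq:int}
\lim_{y\to\infty}\limsup_{n\to\infty}\int_y^{\Sigma}\frac{dl}{\psi(l)}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Both conditions hold automatically if $q=O(m)$. In the opposite regime the scaling factor is explicit, and further limits appear. Let $z(b,\ell,\lambda)\in[0,1)$ be the solution of $\lambda z-\ell\log(1-z)=b$, and let $\Li(z)=\sum_{k\ge1}z^k/k^2$. Choose $\ell,\lambda>0$ such that the numbers $z_v=z(d_v-1,\ell,\lambda)$ satisfy
\begin{equation}\label{eq:sys}
\lambda\sum_vz_v=m,\qquad m\ell+\ell^2\sum_v\Li(z_v)=q,
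\end{equation}
and put $\sigma_n^2=\lambda^2\sum_vz_v^2\,(d_v-2)/(d_v-1)$. We show below that \eqref{eq:sys} is solvable.

\begin{theorem}\label{te:icrt}
Suppose that $m\to\infty$, $q/m\to\infty$, and $\lambda z_i/\sigma_n\to\theta_i$ for each $i\ge1$. Let $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$. If $\theta_0>0$ or $\sum_i\theta_i=\infty$, then $(\mT,\frac{\sigma_n}{m\ell}d_{\mT},\mm)$ converges in the Gromov--Prokhorov sense to the inhomogeneous continuum random tree with parameter $\theta$. In particular, $a_n\sim2m\ell/\sigma_n$ if $\Delta=o(\Sigma)$.
\end{theorem}

We study the subtree fixed by a uniform automorphism of $\mT$. This idea comes from \cite{PS,S25}; see also \cite{GJW,BD}. Given its degrees, the subtree is a uniform labelled tree, so the theorems of Blanc-Renaudie \cite{BR} and of Addario-Berry and Donderwinkel \cite{AD} apply to it. The integral condition \eqref{eq:int} is modelled on the sufficient condition in \cite{BR}. The main task is to determine the random degrees of the fixed subtree and to prove that they concentrate. Singularity analysis is not available for this, because the number of constraints grows with $n$. We use switching arguments instead, together with an entropy inequality if $q=O(m)$ and a local limit theorem if $q/m\to\infty$.

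\subsection{Combinatorial applications of the scaling limit}

If $q=O(m)$ and $m\to\infty$, then \eqref{eq:conv} and \eqref{eq:tail} give $\bE[\Di(\mT)^r]\sim a_n^r\,\bE[\Di(\CRT)^r]$ for all $r>0$. This covers every family of trees without vertices of degree two in which $m\to\infty$.

By conditioning, the results also apply to random degree sequences. Thus the CRT limit at scale $\sqrt n$ holds for any model that is uniform given its degrees and whose degree frequencies converge in probability to constants with $p_1+p_2<1$. The trees of \cite{S19} are uniform given their degrees, and correspond to one particular vector $(p_h)_h$ for each $\Omega$.

The exponent $3/2$ cannot be increased. Take $d_1=m$, $d_2=\dots=d_m=3$ and $q\sim\zeta m^{3/2}$ with $\zeta>0$. Then \eqref{eq:sys} gives $\ell\sim\lambda\sim\zeta\sqrt m/2$, $z_1\to1$ and $\sigma_n^2\sim(2+\zeta^2)m/4$. The limit is the inhomogeneous tree with $\theta_1=\zeta/\sqrt{2+\zeta^2}$ and $\theta_2=0$.

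The two parts of Theorem~\ref{te:iff} differ. If all $d_v$ are equal, then $\Delta/\Sigma=m^{-1/2}$ and $\psi(l)=\min(l\sqrt m,l^2)$. So Gromov--Prokhorov convergence always holds, while \eqref{eq:int} holds exactly when $\log\Delta=o(\sqrt m)$.

\subsection*{Outline of the paper}
Section~\ref{sec:trees} introduces terminology and Pr\"ufer codes. Section~\ref{sec:limits} states the results on labelled trees that we use. Section~\ref{sec:sym} describes the law of the fixed subtree, and Section~\ref{sec:sums} collects facts on conditioned sums. Section~\ref{sec:proof} states three lemmas, deduces the theorems from them, and then proves the lemmas.

\subsection*{Notation}
The positive constants $C,c$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $(y)_r=y(y-1)\cdots(y-r+1)$. The expectation of $X$ restricted to an event $\mathcal E$ is $\bE[X;\mathcal E]$. The symbols $O_p$ and $o_p$ refer to bounds in probability, and ``with high probability'' means with probability tending to one.

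\section{Discrete trees}\label{sec:trees}

\subsection{Limbs}
A \emph{limb} at a vertex $v$ of a tree $T$ is a component of $T-v$, rooted at the neighbour of $v$. Its vertices keep their degrees from $T$. A limb is \emph{proper} if it contains a branch vertex, and a \emph{pendant path} otherwise. The \emph{skeleton} of $T$ is obtained by deleting the pendant paths at branch vertices and suppressing the remaining vertices that have degree two in $T$.

For a limb, or any other collection $\tau$ of vertices, let $c_h(\tau)$ count those of degree $h$. We call $\bc(\tau)=(c_h(\tau))_{h\ge2}$ the \emph{content} of $\tau$, and set $|\tau|=\sum_{h\ge2}c_h(\tau)$ and $s(\tau)=\sum_{h\ge3}c_h(\tau)$. The content of a limb or of a tree determines its number of leaves.

The number $A(\bc)$ of unlabelled limbs with content $\bc$ and $s\ge1$ branch vertices satisfies
\begin{equation}\label{eq:A}
A(\bc)\ge2^{s/2}(c_2+1)^2/8 .
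\end{equation}
Indeed, the number of unlabelled rooted trees with $s$ vertices and outdegrees at most two is at least the $s$th Fibonacci number, hence at least $2^{s/2-1}$. Each may serve as the skeleton. We can then distribute the vertices of degree two in at least $(c_2+1)^2/4$ ways over the edge above the root and two pendant paths at a childless skeleton vertex.

\subsection{Pr\"ufer codes}
Given a tree on $\{1,\dots,\nu\}$, repeatedly delete a leaf and record its neighbour, until two vertices remain. The leaf may be selected by any deterministic rule based on the present and earlier sets of leaves. The word of length $\nu-2$ determines these sets, and hence the tree. By Cayley's formula we obtain a bijection between trees and words. A vertex of degree $k$ occurs $k-1$ times in the word, so a uniform tree with given degrees corresponds to a uniform arrangement of a multiset. When $s$ letters remain to be written, the degree of a remaining vertex is one more than its number of occurrences among the last $s$ letters.

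\section{Scaling limits}\label{sec:limits}

The CRT $\CRT$ is the real tree coded by a Brownian excursion of duration one. Its measure $\mm_{\mathsf e}$ has full support, and finitely many independent samples from it span a binary tree almost surely. We write $\mathcal T^\theta$ for the inhomogeneous continuum random tree \cite{AP}, normalised as in \cite{BR}. For $\theta_0=1$ it is $\CRT$ with distances doubled. Gromov--Prokhorov convergence in law amounts to convergence of the distance matrices of independent samples.

For a tree $F$ with $\nu$ vertices of degrees $k_v$, put $Y_v=k_v-1$ and
\[
\sigma_F^2=\sum_v(Y_v)_2,\qquad
\psi_F(l)=\sum_v\frac{l\,(Y_v-1)^+}{\sigma_F}\min\Bigl(1,\frac{lY_v}{\sigma_F}\Bigr).
\]
The number of leaves of $F$ is $2+\sum_v(Y_v-1)^+$.

\begin{proposition}[{\cite[Thms.~1.1 and 1.2]{BR}}]\label{pro:BR}
Consider a sequence of uniform labelled trees $F$ with given degrees. Equip them with probability measures on the labels whose largest atom tends to zero. Suppose that the number of leaves tends to infinity, that $\max_vY_v=o(\nu)$, and that the $i$th largest $Y_v/\sigma_F$ tends to $\theta_i$ for each $i$, where $\theta_0>0$ or $\sum_i\theta_i=\infty$. Then $F$, with distances multiplied by $\sigma_F/\nu$, converges to $\mathcal T^\theta$ in the Gromov--Prokhorov sense. The convergence holds in the Gromov--Hausdorff--Prokhorov sense if in addition $\lim_{y\to\infty}\limsup\int_y^{\sigma_F}dl/\psi_F(l)=0$.
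\end{proposition}

\begin{proposition}[{\cite[Thm.~6]{AD}}]\label{pro:AD}
A uniform labelled tree with given degrees, which has $\nu$ vertices of which $b$ have degree at least $3$, has diameter at least $x$ with probability at most $C\exp(-cbx^2/\nu^2)$. The constants are absolute.
\end{proposition}

The originals concern rooted trees with given outdegrees. Our versions follow by deleting a specified leaf and rooting at its neighbour. The function $\psi_F$ agrees with the one in \cite{BR} up to a factor of two.

\section{Symmetries}\label{sec:sym}

Let $\varphi$ be a uniform automorphism of $\mT$, and let $N$ be the number of branch vertices it fixes. At each fixed branch vertex $v$, the proper limbs that are moved fall into \emph{cycles}. A cycle has type $\gamma=(j,\tau)$ if it consists of $j=j(\gamma)\ge2$ copies of $\tau$, so that $\bc(\gamma)=j\bc(\tau)$. Let $\alpha_\gamma(v)$ be the number of such cycles at $v$, and let $j_v=\sum_\gamma j(\gamma)\alpha_\gamma(v)$. Let $Z_{\gamma,h}$ be the sum of $\alpha_\gamma(v)$ over the fixed vertices of degree $h\ge3$, and let $Z_\gamma=\sum_hZ_{\gamma,h}$.

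Suppose that $N\ge2$. Let $F$ be the subtree spanned by the fixed branch vertices, and use the notation $\nu,k_v,Y_v$ of Section~\ref{sec:limits} for it. The numbers of degree-two vertices on the pendant paths at $v\in F$ form an integer partition $\pi_v$, zeros being omitted. The \emph{decoration} of $v$ is $\delta_v=(\pi_v,(\alpha_\gamma(v))_\gamma)$. Its \emph{type} is $(h,k_v,\delta_v)$, where $h$ is its degree in $\mT$.

A type $(h,k,\delta)$ with $h\ge3$ is valid if $k\ge1$ and $k$ plus the number of limbs recorded in $\delta$ is at most $h$. The remaining neighbours are leaves. For $h=2$ the only valid type is $(2,2,\emptyset)$. The content of a type includes the vertex itself. We set
\[
w(\delta)=\prod_\gamma\frac1{j(\gamma)^{\alpha_\gamma}\alpha_\gamma!},\qquad w_{(h,k,\delta)}=\frac{w(\delta)}{(k-1)!}.
\]

Let $U$ be the number of unlabelled trees with our degree sequence. Each corresponds to exactly $n!$ pairs of a labelled tree and an automorphism \cite{Jo}. Hence $(\mT,\varphi)$, labelled at random, is uniform among $n!\,U$ pairs. By the same fact, the pendant paths at a vertex have exponential weight $1$ whatever their lengths, and a cycle of type $(j,\tau)$ has exponential weight $1/j$.

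Now number the vertices of $F$ at random. By the product rule, any given tree on $\{1,\dots,\nu\}$, with valid types that match its degrees and have the correct total content, arises with probability
\begin{equation}\label{eq:law}
\frac1{U\,\nu!}\prod_vw(\delta_v).
\end{equation}
We use three consequences.
\begin{enumerate}
\item[(A)] Given the degrees in $\mT$ and the decorations of its vertices, $F$ is uniform among the trees that make all types valid. In particular, it is a uniform labelled tree given the types.
\item[(B)] Condition on the fixed branch vertices, their degrees and their cycles. Let $q'$ be the number of degree-two vertices outside the cycles. Consider the triple formed by the skeleton on the fixed branch vertices, the numbers of degree-two vertices on its $N-1$ edges, and the partitions $\pi_v$. It is uniform among the triples of total size $q'$ in which $\pi_v$ has at most $d_v-j_v-k_v\ge0$ parts for each $v$.
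\item[(C)] Let $X_t$ count the vertices of $F$ of type $t$. For a vector $x$ with the correct content and $\sum_t(k-2)x_t=-2$, we have $\bP(X=x)=U^{-1}(|x|-2)!\prod_tw_t^{x_t}/x_t!$, where $|x|=\sum_tx_t$. For a list $\bt=(t_1,\dots,t_a)$ of valid types, let $[X]_{\bt}$ count the ways to choose distinct vertices of these types. Then, for every vector $x$,
\begin{equation}\label{eq:switch}
\frac{\bP(X=x+\bt)\,[x+\bt]_{\bt}}{(|x|+a-2)!\;w_{t_1}\cdots w_{t_a}}
\end{equation}
depends on $\bt$ only through its total content and its sum of the values $k-2$.
\end{enumerate}

\section{Conditioned sums}\label{sec:sums}

Call a variable $Y$ with support $\{0,\dots,b\}$ \emph{ultra log-concave} if $\rho(y)=(y+1)\bP(Y=y+1)/\bP(Y=y)$ is non-increasing. We set $\rho(y)=0$ for $y\ge b$. Then $\bE[Yg(Y-1)]=\bE[\rho(Y)g(Y)]$ for all $g$. Chebyshev's association inequality gives $\bE(Y)_{r+1}\le\bE Y\,\bE(Y)_r$ and $\bE(Y)_4\le(\bE(Y)_2)^2$. Hence
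\begin{equation}\label{eq:ulc}
\Var Y\le\bE Y\le\rho(0),\qquad \Var\,(Y)_2\le(4\bE Y+2)\,\bE(Y)_2,\qquad \bE2^Y\le e^{\bE Y}.
\end{equation}
Also $\bP(Y=0)\ge e^{-\rho(0)}$.

Efron's theorem \cite{Ef} states that a vector of independent log-concave variables, conditioned on its sum, is stochastically increasing in the sum. We use it for integer variables. It implies that, given the sum, increasing functions of two different coordinates have non-positive covariance \cite{JP}.

The next lemma uses the representation of partitions by geometric variables, as in Fristedt \cite{Fr}. Let $u\ge1$, and let $M\ge1$ and $r_1,\dots,r_N\ge0$ be integers. Take independent variables $G_e$ ($e\le M$) and $G_{v,i}$ ($i\le r_v$) with $\bP(G_e\ge g)=e^{-g/u}$ and $\bP(G_{v,i}\ge g)=e^{-ig/u}$ for $g=0,1,\dots$. Put
\[
Q=\sum_eG_e+\sum_{v,i}iG_{v,i},\qquad B=M+\sum_v\min(r_v,u).
\]
We read $G_{v,i}$ as the multiplicity of $i$ in the conjugate of a partition with at most $r_v$ parts. The largest part of that partition is $\sum_iG_{v,i}$. Given $Q$, all outcomes are equally likely.

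\begin{lemma}\label{le:llt}
We have $\Var Q\asymp u^2B$. As $M\to\infty$, uniformly in all other parameters, $\bP(Q=r)=O(1/(u\sqrt B))$. The matching lower bound holds for integers $r=\bE Q+O(u\sqrt B)$.
\end{lemma}

\begin{proof}
A summand $iG$ has variance $\asymp u^2$ if $i\le u$. In general its second and third moments are $O(u^2e^{-i/(2u)})$ and $O(u^3e^{-i/(2u)})$. This gives the variance, and Lyapunov's ratio is $O(B^{-1/2})$.

For $i\le u$ and $0<|\vartheta|\le\pi$ we have
\[
|\bE e^{\mathrm i\vartheta iG}|^{-2}=1+\frac{4e^{-i/u}\sin^2(i\vartheta/2)}{(1-e^{-i/u})^2}\ge1+c\,(u/i)^2\sin^2(i\vartheta/2).
\]
Let $h=\lfloor\pi/|\vartheta|\rfloor$. For $i\le h$ the right side is at least $1+cu^2\vartheta^2$. For $i>h$, one of $|\sin(i\vartheta/2)|$ and $|\sin((i-h)\vartheta/2)|$ is at least $1/3$, since $|\sin(h\vartheta/2)|\ge2^{-1/2}$. So at least half of the indices $i\le\min(r_v,u)$ give a factor of at least $1+c\min(1,u^2\vartheta^2)$. Treating two of the $G_e$ separately, we obtain
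\[
|\bE e^{\mathrm i\vartheta Q}|\le(1+cu^2\vartheta^2)^{-1}\exp\bigl(-cB\min(1,u^2\vartheta^2)\bigr).
\]
The integral of this over $K/(u\sqrt B)\le|\vartheta|\le\pi$ is $O(e^{-cK^2}+\sqrt Be^{-cB})/(u\sqrt B)$. Fourier inversion yields the Gaussian local limit theorem, and with it both bounds.
\end{proof}

Consequently, conditioning on such a central value of $Q$ increases the probability of an event by at most a constant factor, provided the event depends only on variables whose removal preserves the orders of $M$ and $B$.

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Enumerative properties}

The first lemma shows that many vertices are fixed and that cycles are small.

\begin{lemma}\label{le:cyc}
The following hold with absolute constants.
\begin{enumerate}[i)]
\item $\bP(N<c_0m)\le Ce^{-cm}$ for some $c_0>0$.
\item For $h\ge2$ and $h\ge3$ respectively,
\[
\bE\sum_\gamma|\gamma|^2c_h(\gamma)Z_\gamma\le Cn_h,\qquad \bE\sum_\gamma|\gamma|^2j(\gamma)Z_{\gamma,h}\le Chn_h .
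\]
\item Let $\nu_0\ge c_0m/2$ and $\mathcal E=\{N\ge2,\ \nu\ge\nu_0+1\}$. For $K\ge1$ and $h\ge3$,
\[
\bE\Bigl[\sum_{|\gamma|\le K}c_h(\gamma)Z_\gamma;\mathcal E\Bigr]\le C^Km\frac{n_h^2}{\nu_0^2},\qquad
\bE\Bigl[\sum_{|\gamma|\le K}j(\gamma)Z_{\gamma,h};\mathcal E\Bigr]\le C^Kn_h\frac{m^2}{\nu_0^2}.
\]
\end{enumerate}
\end{lemma}

Summing the first bound of ii) over $h$ gives
\begin{equation}\label{eq:big}
\bP(\text{some cycle has }|\gamma|\ge x)\le C(m+q)/x^3 .
\end{equation}
Every vertex of a cycle lies within distance $|\gamma|$ of the fixed vertex that carries it.

\subsection{Approximation arguments}

We treat two regimes, and assume $m\to\infty$ in both.

\begin{lemma}\label{le:few}
Let $q=O(m)$. Every subsequence has a further subsequence along which the following hold.
\begin{enumerate}[a)]
\item The ratios $\nu/m$ and $\sigma_F^2/m$ converge in probability to positive constants. If $n_h/n\to p_h$ for all $h$ and $p_1+p_2<1$, the constants depend only on $(p_h)_h$.
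\item We have $\max_vY_v=O_p(m^{1/3})$, and with high probability $F$ has at least $cm$ leaves.
\item We have $\max_v|\delta_v|=o_p(m)$, and the longest pendant path at $F$ has length $O_p(\log m)$.
\end{enumerate}
\end{lemma}

For the next lemma, label the branch vertices at random so that $v$ has degree $d_v$, and set $Y_v=0$ if $v$ is not fixed. Write $\kappa_v=\lambda z_v$ and $\Sigma'=m\Sigma/S$. Note that $\sqrt m\le\Sigma'\le\min(m,\Sigma)$.

\begin{lemma}\label{le:many}
Let $q/m\to\infty$. Then \eqref{eq:sys} has a solution, and every solution satisfies $\ell\asymp L$, $\kappa_v\asymp m\hd_v/S$ and $\sigma_n\asymp\Sigma'$. Moreover:
\begin{enumerate}[a)]
\item The ratios $N/m$, $\nu/(m\ell)$ and $\sigma_F/\sigma_n$ tend to $1$ in probability, and $\max_v|Y_v-\kappa_v|=o_p(\sigma_n)$. With high probability $F$ has at least $cm$ leaves.
\item For each $\eps>0$ there is $c_\eps>0$ such that for large $n$, with probability at least $1-\eps$, we have $\psi_F(l)\ge c_\eps\psi(l)$ for all $l\le\sigma_F$.
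\item There is an event $\mathcal G$ of high probability such that for $0<p\le1$
\[
\bE\Bigl[\sum_{v=1}^m\min\bigl(pY_v,p^2(Y_v)_2\bigr);\mathcal G\Bigr]\le C\psi(p\Sigma').
\]
\item If $\Delta=o(\Sigma)$, the longest pendant path at $F$ has length $O_p(L\log S)$. If also $\Delta\to\infty$, this length is at least $cL\log\Delta$ with high probability.
\end{enumerate}
\end{lemma}

\subsection{Proof of the main results: Theorems \ref{te:main}, \ref{te:iff} and \ref{te:icrt}}

\begin{proof}[Proof of Theorem~\ref{te:icrt} and of sufficiency in Theorem~\ref{te:iff}]
Pass to a subsequence along which Lemma~\ref{le:few} or Lemma~\ref{le:many} applies. In both cases $2\nu/\sigma_F$ is asymptotic in probability to a deterministic sequence
\[
a_n\asymp(m+q)/\Sigma\ge\sqrt{m+q}.
\]
By \eqref{eq:big}, all vertices of cycles are within distance $o_p(a_n)$ of $F$. For the Gromov--Prokhorov limit we may therefore replace $(\mT,\mm)$ by $F$ with the projection of $\mm$. This measure is determined by the types, and its largest atom is $o_p(1)$ by Lemma~\ref{le:few}~c) or because $N/m\to1$. By (A), Proposition~\ref{pro:BR} applies conditionally on the types. This proves Theorem~\ref{te:icrt}. It also gives the CRT limit if $\Delta=o(\Sigma)$, since then $\max_vY_v=o_p(\sigma_F)$.

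For the stronger topology we need the integral condition for $\psi_F$, and pendant paths of length $o_p(a_n)$. If $q=O(m)$, then $\psi_F(l)\ge l^2\sigma_F^{-2}\sum_v(Y_v-1)^+\ge cl^2$ for $l\le\sigma_F$, so both follow from Lemma~\ref{le:few}. Now let $q/m\to\infty$ and assume \eqref{eq:int}. As $\psi(l)\le lS/\Sigma$, condition \eqref{eq:int} implies $\Sigma\log\Sigma=o(S)$. Hence $L\log S=o(a_n)$, and Lemma~\ref{le:many}~d) bounds the pendant paths. Lemma~\ref{le:many}~b) transfers \eqref{eq:int} to $\psi_F$. Here $\sigma_F\le C\Sigma$ with high probability, and the range $[\Sigma,C\Sigma]$ contributes only $O(\Sigma/S)=o(1)$ to the integral.

To remove the subsequences, define $a_n$ as the median distance between two independent $\mm$-samples, divided by the corresponding median for the CRT. Along each subsequence above, this agrees asymptotically with the scale found there.
\end{proof}

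\begin{proof}[Proof of the limit in Theorem~\ref{te:main}]
We have $\Delta\le1+q/m=o(\sqrt m)$, and so $\Delta=o(\Sigma)$. For $l\le\Sigma$,
\[
\psi(l)\ge\min(l^2,l\Sigma/\Delta)\qquad\text{and}\qquad\psi(l)\ge ml^2/\Sigma^2 .
\]
Use the first bound up to $l=\Sigma^3/(m\Delta)$ and the second beyond it. This gives
\[
\int_y^\Sigma\frac{dl}{\psi(l)}\le\frac1y+\frac\Delta\Sigma\Bigl(1+\log\frac{\Sigma^2}m\Bigr)\le\frac1y+\frac{2\Delta}{\sqrt m},
\]
so \eqref{eq:int} holds. The statements on $a_n$ follow from Lemma~\ref{le:few}~a).
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{te:iff}]
a) Suppose that $\Delta\ge c\Sigma$ along a subsequence. Then $L\to\infty$, so Lemma~\ref{le:many} applies. With high probability $Y_1\ge c\sigma_F$ and $\sigma_F=o(\nu)$. With probability bounded away from zero, four independent $\mm$-samples are distinct leaves of $F$. Encode $F$ by a rule that deletes these four leaves only when no other leaf is available.

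Consider the last $s=\lfloor\nu/(2\sigma_F)\rfloor$ letters. The number of occurrences of vertex $1$ among them is hypergeometric, and asymptotically Poisson with mean in $[c/3,1]$. So it equals $3$ with probability bounded away from zero. Given this, the expected number of equal pairs among the other letters is at most $1/8+o(1)$. If there is no such pair, the remaining tree has four leaves and a vertex of degree four. Having only four leaves, it is contained in the subtree spanned by the samples.

Thus, with probability bounded away from zero, the mutual distances $\varrho_{ij}$ of the samples satisfy
\[
\varrho_{12}+\varrho_{34}=\varrho_{13}+\varrho_{24}=\varrho_{14}+\varrho_{23}.
\]
This condition is closed and scale invariant, and it has probability zero in the CRT. So \eqref{eq:conv} fails for every $(a_n)$.

b) Suppose that \eqref{eq:conv} holds in the Gromov--Hausdorff--Prokhorov sense. By a), $\Delta=o(\Sigma)$ and $a_n\asymp LS/\Sigma$. If \eqref{eq:int} fails, then along a subsequence $\int_{y_n}^\Sigma dl/\psi\ge2\eps$ for some $\eps>0$ and $y_n\to\infty$. We have seen that \eqref{eq:int} holds if $q=O(m)$, so $q/m\to\infty$. After passing to a further subsequence, one of two cases occurs.

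\emph{Case 1: $\int_{\Sigma'}^\Sigma dl/\psi\ge\eps$.} The vertices with $\hd_v\ge S/(2m)$ contribute at least half of $S$. Hence $\psi(l)\ge lS/(4\Sigma)$ for $l\ge\Sigma'$, and
\[
\eps\le4(\Sigma/S)\log(S/m)\le4(\Sigma/S)\log\Delta .
\]
Since $\Sigma/S\le\Delta/\Sigma\to0$, we get $\Delta\to\infty$. By Lemma~\ref{le:many}~d), with high probability some leaf has distance at least $c\eps a_n$ from the support of $\mm$. This is impossible, because $\mm_{\mathsf e}$ has full support.

\emph{Case 2: $\int_{y_n}^{\Sigma'}dl/\psi\ge\eps$.} Encode $F$ in rounds, as in Neville's code \cite{Ne}: each round deletes, in increasing order, the leaves present at its start. For $p_i=2^{-i}\ge y_n/\Sigma'$ with $i\ge0$, let $\Lambda_i$ be the number of leaves when $s_i=\lfloor p_i(\nu-2)\rfloor$ letters remain. Then $\Lambda_i=2+\sum_v(H_v-1)^+$, where $H_v$ is the hypergeometric number of occurrences of $v$ among these letters. We have $(H_v-1)^+\le\min(H_v,(H_v)_2)$ and $\psi(p_i\Sigma')\ge1$. So Lemma~\ref{le:many}~c) gives $\bE[\Lambda_i;\mathcal G]\le C\psi(p_i\Sigma')$.

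Call $i$ good if $\Lambda_i\le8C\psi(p_i\Sigma')$. By Markov's inequality, with probability at least $1/2$ the good indices carry at least half of the sum
\[
\sum_i\frac{p_i}{\psi(p_i\Sigma')}\ge\frac{c\eps}{\Sigma'} .
\]
The number of leaves never increases. So while the number of remaining letters falls from $s_i$ to $s_{i+1}$, each round deletes at most $\Lambda_i$ vertices. Also $\psi(p_i\Sigma')\le p_im=o_p(p_i\nu)$. Hence at least $cp_i\nu/\psi(p_i\Sigma')$ rounds start during this period if $i$ is good.

As $\nu/\Sigma'\asymp a_n$, it follows that with probability at least $1/3$ the tree left after $t=\lfloor c\eps a_n\rfloor$ rounds still has at least $cy_na_n$ vertices. Its diameter is $O_p(a_n)$, so its number of leaves tends to infinity in probability on this event. Each of these leaves is the root of a deleted subtree of height $t$, and these subtrees are disjoint. So $\mT$ contains an unbounded number of points at mutual distances at least $2t$. This contradicts tightness in the Gromov--Hausdorff topology.
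\end{proof}

\begin{proof}[Proof of the tail bound \eqref{eq:tail}]
Write $x=y(m+q)/\sqrt m$. As $\Di(\mT)\le m+q+1$, we may assume that $1\le y\le2\sqrt m$ and that $m$ is large. Let $F^+$ be the subtree of all vertices fixed by $\varphi$. The argument for (A) shows that it is a uniform labelled tree given its degrees.

The proof of Lemma~\ref{le:cyc}~i) shows that, except with probability $Ce^{-cm}$, some branch vertex is fixed by all automorphisms. Root $\mT$ there and reveal $\varphi$ from the root outwards. At each fixed vertex, the classes of isomorphic child limbs are permuted uniformly and independently. A uniform permutation has a fixed point with probability at least $1/2$. On two or more points, it has two fixed points with probability at least $1/6$. Hence each fixed branch vertex has two fixed children with conditional probability at least $1/6$. By Lemma~\ref{le:cyc}~i) and Chernoff's bound, $F^+$ has at least $cm$ vertices of degree at least three, except with probability $Ce^{-cm}$.

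The number $V$ of fixed points of a uniform permutation satisfies $\bE e^V\le e^{e-1}$. So at most $3m$ fixed leaves are adjacent to branch vertices, except with probability $e^{-m}$. Then $F^+$ has at most $4m+2q$ vertices. Proposition~\ref{pro:AD} yields
\begin{equation}\label{eq:Fplus}
\bP(\Di(F^+)\ge x/4)\le Ce^{-cy^2}.
\end{equation}

Split a longest path of $\mT$ at its first and last branch vertex. These two vertices are fixed with probability at least $m^{-2}$. Given this, the middle piece is fixed, and each end piece has a fixed copy with probability at least $1/2$. Hence $\bP(\Di(\mT)\ge x)\le2m^2\,\bP(\Di(F^+)\ge x/3)$. With \eqref{eq:Fplus} this proves the claim for $y^2\ge K\log m$, where $K$ is a large absolute constant.

Now let $y^2<K\log m$. Since $x\ge\sqrt{m+q}$, \eqref{eq:big} shows that a cycle with $|\gamma|\ge x/4$ exists with probability at most $Cm^{-1/2}\le Ce^{-y^2/(2K)}$. Suppose that there is none, that $N\ge2$ and that $\Di(\mT)\ge x$. Then $F$, or a pendant path at $F$, contains a path of length at least $x/4$. In either case $\Di(F^+)\ge x/4$ with conditional probability at least $1/2$. Again \eqref{eq:Fplus} gives the claim.
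\end{proof}

\subsection{Proof of the enumerative Lemma~\ref{le:cyc}}

We use the following \emph{merging} operation. Let $v$ be a branch vertex with at least $j\ge2$ limbs isomorphic to a proper limb $\tau$. Let $\tau'$ be any limb with content $(j-1)\bc(\tau)$. Replace $j-1$ of the copies by leaves. In one further copy, replace a leaf, chosen by a fixed rule, by $\tau'$. Call the enlarged limb $\beta$. The degree sequence has not changed.

Given $j$ and $\beta$, the operation can be undone. Indeed, $\tau'$ is the only fringe subtree of $\beta$ with $(j-1)|\tau|$ non-leaf vertices: two such subtrees would be disjoint and would miss the root, whereas $|\beta|=j|\tau|$. With $\gamma=(j,\tau)$ and $s=s(\gamma)$, the bound \eqref{eq:A} shows that the number of choices for $\tau'$ is
\begin{equation}\label{eq:gain}
A((j-1)\bc(\tau))\ge\frac{2^{s/4}(c_2(\gamma)+1)^2}{32}\ge\frac{2^{s/4}|\gamma|^2}{32s^2}.
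\end{equation}

\begin{proof}[Proof of ii)]
A vertex is fixed with probability one over the size of its orbit. Given this, its copies of $\tau$ are permuted uniformly. A uniform permutation of at least $j$ points has $1/j$ cycles of length $j$ on average. So $Uj\,\bE Z_{\gamma,h}$ is the number of isomorphism classes of pairs $(T,v)$ in which $v$ has degree $h$ and at least $j$ limbs isomorphic to $\tau$.

Merging is injective for fixed $j$. Hence, for fixed $j$ and $s$ and any $g\ge0$,
\[
\sum_{\gamma=(j,\tau):\,s(\gamma)=s}A((j-1)\bc(\tau))\,j\,\bE[Z_{\gamma,h}]\,g(\bc(\gamma))\le\bE\sum_\beta g(\bc(\beta)).
\]
Here $\beta$ runs over the limbs of $\mT$ with $s$ branch vertices at vertices of degree $h$. There are at most $hn_h$ of them.

Moreover, a given vertex lies in at most $s+1$ such limbs, counting all $h\ge3$ together. To see this, root the tree at that vertex. The complements of the limbs are then disjoint fringe subtrees with $m-s\ge1$ branch vertices each, and $m/(m-s)\le s+1$.

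Take $g=1$, or take $g=c_{h'}$ and sum over $h$. Insert \eqref{eq:gain} and sum over $j\le s$ and over $s$. Both claims follow.
\end{proof}

\begin{proof}[Proof of i)]
The \emph{core} of a tree is the set of branch vertices fixed by all automorphisms. If it is empty, the central edge of the skeleton is reversed by an automorphism. The tree then consists of two copies of a limb, joined by an edge or through a vertex of degree two. The content $\bc$ of this limb and the kind of joint are determined by the degree sequence. Joining two arbitrary limbs of content $\bc$ gives at least $A(\bc)^2/2$ different trees, since the joint is the centroid. So the core is empty with probability at most $2/A(\bc)\le16\cdot2^{-m/4}$.

Otherwise each branch vertex outside the core lies in a unique \emph{bundle}, that is, a maximal family of at least two isomorphic proper limbs at a core vertex. Call a bundle heavy if it has at least $K\ge40$ branch vertices. Suppose that the heavy bundles contain at least $m/2$ branch vertices, and merge them all. By \eqref{eq:gain} there are at least $2^{m/16}$ ways to do so.

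Mark each enlarged limb with its value of $j$. The marked tree determines the original tree. It also determines the choices made, because automorphisms preserve each bundle. There are $r\le m/K$ marks, they sit on oriented skeleton edges, and their values sum to at most $m$. So each tree has at most $\sum_{r\le m/K}\binom{2m}r\binom mr\le2^{m/32}$ markings, if $K$ is a large constant. Hence the supposed event has probability at most $2^{-m/32}$.

Outside this event, the number of core vertices plus the number of light bundles is at least $m/(2K)$. Each light bundle independently contains a fixed branch vertex with probability at least $1/2$. Chernoff's bound completes the proof.
\end{proof}

\begin{proof}[Proof of iii)]
Apply \eqref{eq:switch} to two lists. The first is a single type $(h,k,\delta)$ containing $\gamma$. The second consists of this type with one copy of $\gamma$ removed, and $c_{h'}(\gamma)$ copies of $(h',2,\emptyset)$ for each $h'\ge2$. The ratio of the weights is $j\alpha_\gamma$.

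In the second configuration $F$ has $\nu'=\nu+|\gamma|$ vertices, and the ratio of the factorials is $(\nu'-2)_{|\gamma|}$. The vertices of degree two can be chosen in at most $(\nu'-2)_{c_2(\gamma)}$ ways. The remaining factors of $(\nu'-2)_{|\gamma|}$ are at least $\nu-1$. Summing over configurations gives
\[
j\,\bE[Z_{\gamma,h};\mathcal E]\le n_h\prod_{h'\ge3}(n_{h'}/\nu_0)^{c_{h'}(\gamma)} .
\]
For $|\gamma|\le K$ there are at most $C^K$ choices for $j$, the shape of the non-leaf part of $\tau$, and the positions of its vertices of degree two. A branch vertex of $\tau$ of degree $h'$ contributes $(n_{h'}/\nu_0)^j$, and the sum of this over $h'$ is at most $(m/\nu_0)^j$. As $j\ge2$ and $m/\nu_0\le2/c_0$, both bounds follow.
\end{proof}

\subsection{Proofs of the approximation arguments: Lemmas \ref{le:few} and \ref{le:many}}

\subsubsection{Trees with few vertices of degree two}

\begin{proof}[Proof of Lemma~\ref{le:few}]
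We work on the event $N\ge c_0m$. List the degrees $h_1,h_2,\ldots\ge3$ by non-increasing frequency. Pass to a subsequence along which $q/m\to f_0$ and $n_{h_i}/m\to f_i$. Let $I=\{i\ge1:f_i>0\}$, and assume also that $h_i\to D_i\le\infty$ for $i\in I$. Put $f_*=1-\sum_{i\in I}f_i$, $D_*=\infty$ and $D_0=2$.

Give colour $0$ to the vertices of degree two, and colour $i$ to those of degree $h_i$ for $i\le i_n$. Give colour $*$ to all other branch vertices. Here $i_n=|I|$ if $I$ is finite. Otherwise $i_n\to\infty$ so slowly that $(f_*+o(1))m$ vertices have colour $*$. For fixed $K$, only $o(m)$ of them have degree at most $K$.

A \emph{limit type} is defined like a type, with colours in place of degrees. A vertex of colour $i$ may have at most $D_i$ non-leaf neighbours, and colour $*$ may not occur in decorations. Contents now count colours. Let $m\mu_n(t)$ be the number of vertices of $F$ with limit type $t$. These coordinates are bounded, so we may assume that $\mu_n$ converges in law, in the product topology, to a random measure $\mu$. We show that $\mu$ is deterministic.

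\emph{Step 1: no content is lost.} Use (B), and condition on everything except $\pi_v$ and the edge lengths. The $N-1$ edges can hold $R$ vertices in $\binom{R+N-2}{N-2}$ ways. Comparison with $\pi_v=\emptyset$ shows that each partition of $r$ has conditional probability at most $(q/(q+N-2))^r$. There are $e^{O(\sqrt r)}$ such partitions, so $|\pi_v|$ has uniformly exponential tails. This proves the bound on pendant paths, and gives $\bE\sum_v|\pi_v|^2=O(m)$. Also $\bE\sum_v\alpha_\gamma(v)^2\le m$ for each $\gamma$, since isomorphic limbs at a fixed vertex are permuted uniformly.

For each $\eps>0$ there is a finite set of cycle types, with colours in $I\cup\{0\}$, such that for large $n$ all other cycles contain at most $\eps m$ non-leaf vertices in expectation. This follows from Lemma~\ref{le:cyc}~ii) and iii), together with $\sum_{i>i_0}n_{h_i}^2\le mn_{h_{i_0+1}}$. We also have $\sum_vk_v\le2\nu$ and $\sum_v|\delta_v|\le m+q$. Hence, for any $\eps'>0$, there is a finite set of limit types that covers all but $\eps'm$ vertices of $F$ in expectation. By the Cauchy--Schwarz inequality, the uncovered vertices and their decorations contain at most $(\eps+C_\eps\sqrt{\eps'})m$ non-leaf vertices in expectation.

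It follows that $\max_v|\delta_v|=o_p(m)$, that $\nu/m$ converges jointly to $|\mu|:=\sum_t\mu(t)\ge c_0$, and that almost surely
\begin{equation}\label{eq:content}
\sum_tc_i(t)\mu(t)=f_i\qquad(i\in I\cup\{0,*\}).
\end{equation}
Write $\bar\mu=\mu/|\mu|$.

\emph{Step 2: balance equations.} Let $\bt,\bt'$ be lists of limit types with equal total content and equal sum of $k-2$. Let $a$ be the length of $\bt$. Match the vertices of colour $*$ in the two lists, and give matched vertices the same degree. Multiply the identity from \eqref{eq:switch} by $(|x|+a-2)!\,|x|^{-a}g(x/m)$. Here $g$ is a bounded continuous function of finitely many limit-type counts.

Sum over all $x$ with $|x|\ge c_0m/2$, and over all degrees of the matched vertices that make the types valid. The omitted degrees concern only $o(m)$ vertices. In the limit,
\[
\bE\Bigl[g(\mu)\prod_{t\in\bt}\frac{\bar\mu(t)}{w_t}\Bigr]=\bE\Bigl[g(\mu)\prod_{t\in\bt'}\frac{\bar\mu(t)}{w_t}\Bigr].
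\]
As $g$ is arbitrary, the two products agree almost surely. Put $x_i=\bar\mu(i,2,\emptyset)$ and $\bx^{\bc}=\prod_ix_i^{c_i}$. We obtain in particular
\begin{align}
\mu(i,k,\delta)&=w(\delta)\,\bx^{\bc(\delta)}\mu(i,k,\emptyset),\label{eq:b1}\\
k\,\mu(i,k+1,\emptyset)\,\mu(i',k',\emptyset)&=k'\,\mu(i,k,\emptyset)\,\mu(i',k'+1,\emptyset).\label{eq:b2}
\end{align}
The second identity holds for $i,i'\ne0$, $k<D_i$ and $k'<D_{i'}$.

\emph{Step 3: the degrees of $F$.} Fatou's lemma gives $\sum_t(k-2)\mu(t)\le0$. So some type of a branch vertex with $k\le2$ has positive mass. By \eqref{eq:b1}, so does some type $(i',k',\emptyset)$ with $i'\ne0$ and $k'\le2$. Vertices of this type are adjacent to a leaf of $\mT$. Hence the number $\Lambda$ of branch vertices of $F$ adjacent to a leaf of $\mT$ satisfies $m/\Lambda=O_p(1)$.

Use (A) and the Pr\"ufer code of $F$. Choose an ordered triple of positions carrying the same letter $v$. Overwrite them with three distinct letters, other than $v$, from among these $\Lambda$ vertices. The result is again a valid word, and each word arises in at most $\nu^4$ ways. Therefore
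\[
\bE\Bigl[(\Lambda-1)^+(\Lambda-2)^+(\Lambda-3)^+\sum_v(Y_v)_3\Bigr]\le(m+q)^4,
\]
and so $\sum_v(Y_v)_3=O_p(m)$. This bounds $\max_vY_v$. By uniform integrability it also gives
\begin{equation}\label{eq:mean}
\sum_t(k-2)\mu(t)=0\qquad\text{and}\qquad\sigma_F^2/m\xrightarrow{d}\sum_t(k-1)(k-2)\mu(t).
\end{equation}

Define $\eta=k'\mu(i',k'+1,\emptyset)/\mu(i',k',\emptyset)$. If $\eta=0$, then by \eqref{eq:b1} and \eqref{eq:b2} only branch types with $k=1$ have mass, contradicting \eqref{eq:mean}. So $\eta>0$, and the same equations give
\begin{equation}\label{eq:exp}
\bar\mu(t)=w_t\,\eta^{k-2}\bx^{\bc(t)}\qquad\text{for all }t=(i,k,\delta).
\end{equation}
In particular, types with $k=1$ and with $k=3$ have positive mass. By \eqref{eq:content}, $x_i>0$ exactly when $f_i>0$. We discard the colours with $f_i=0$.

\emph{Step 4: uniqueness.} Consider any finite measure satisfying \eqref{eq:content}, \eqref{eq:exp} and the first equation of \eqref{eq:mean}. We claim that $x_i\asymp f_i$, with constants depending on the measure. The bound $x_i\le f_i/|\mu|$ is clear, so we need the lower bound for $i\in I$.

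Let $\mathcal A_r$ be the sum of $\bx^{\bc(\tau)}$ over the proper limbs of height less than $r$ with colours in $I\cup\{0\}$. P\'olya's formula for multisets gives
\[
\mathcal A_{r+1}\le\sum_tw_t\mathcal A_r^{k-1}\bx^{\bc(t)} .
\]
By \eqref{eq:exp}, the right side equals $\eta$ when $\mathcal A_r$ is replaced by $\eta$. By induction, $\sum_\tau\bx^{\bc(\tau)}\le\eta$. Since $\sum_ix_i<1$, the total weight of all decorations,
\[
W=\prod_{r\ge1}(1-x_0^r)^{-1}\exp\Bigl(\sum_{j\ge2}\sum_\tau\bx^{j\bc(\tau)}/j\Bigr),
\]
is finite. Also $\sum_{j\ge2}c_i(\tau)\bx^{(j-1)\bc(\tau)}\le Cx_i$, uniformly in $\tau$ and $i$. Ignoring the bound $D_i$ at the root of a type, we get from \eqref{eq:content}
\[
\frac{f_i}{|\mu|}\le\frac{e^\eta W}{\eta}\Bigl(x_i+\sum_{j\ge2}\sum_\tau c_i(\tau)\bx^{j\bc(\tau)}\Bigr)\le Cx_i .
\]
This proves the claim.

Now let $\mu,\mu'$ be two such measures. Then
\[
\phi(t):=\log\frac{\bar\mu(t)}{\bar\mu'(t)}=(k-2)\log\frac\eta{\eta'}+\sum_ic_i(t)\log\frac{x_i}{x_i'} .
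\]
By the claim, the logarithms on the right are bounded. So $\phi$ is integrable for both measures, and \eqref{eq:content} and \eqref{eq:mean} give $\sum_t\phi(t)\mu(t)=\sum_t\phi(t)\mu'(t)$. Relative entropy is non-negative, so the left side is at least zero and the right side is at most zero. Both vanish, and hence $\bar\mu=\bar\mu'$. Then $\mu=\mu'$ by \eqref{eq:content}.

Thus $\mu$ is determined by the numbers $f_i$ and $D_i$. This proves a) and the bound on the number of leaves. If $n_h/n\to p_h$ for all $h$, then $\sum_hp_h=1$, since the mean degree is below two. If also $p_1+p_2<1$, then $f_*=0$, and the remaining parameters are determined by $(p_h)_h$.
\end{proof}

\subsubsection{Trees with many vertices of degree two}

\begin{proof}[Proof of Lemma~\ref{le:many}]
\emph{Step 1: the equations.} For fixed $\ell$, the product $\lambda z_v$ increases continuously from $0$ to $d_v-1\ge2$ as $\lambda$ grows. So the first equation of \eqref{eq:sys} determines $\lambda$ as a continuous function of $\ell$. The second equation then has a solution by the intermediate value theorem.

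As $z\le\Li(z)\le2z$, any solution has $\ell\to\infty$. Hence $z(2,\ell,\lambda)\sim2/(\lambda+\ell)$, and the first equation gives $\lambda\le(1+o(1))\ell$. It follows that $z_v\asymp\min(1,d_v/\ell)$. The second equation becomes $q\asymp\ell\sum_v\min(d_v,\ell)$, so $\ell\asymp L$. The estimates for $\kappa_v$ and $\sigma_n$ follow.

The function $z\mapsto\lambda z-\ell\log(1-z)$ is convex and vanishes at zero. So if $b,\ell,\lambda$ change by factors $1+O(\eps)$, then $z(b,\ell,\lambda)$ does too.

\emph{Step 2: most vertices are regular.} By Lemma~\ref{le:cyc}~ii), for any $K$ the cycles contain at most $Cq/K^2+Km$ vertices of degree two in expectation. So $q'/q\to1$ in probability.

In (B), condition also on the skeleton. The lengths are then distributed as the variables of Lemma~\ref{le:llt} given $Q=q'$, with $M=N-1$ and $r_v=d_v-j_v-k_v$. Choose $u$ with $\bE Q=q'$. Since $\bE Q\le CN\max(1,u)^2$, we have $u\ge c\sqrt{q/m}$. Apply the law of large numbers and the remark after Lemma~\ref{le:llt} to half of the $G_e$. This shows that $\nu\ge c\sqrt{qm}$ with high probability.

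Put $\xi=\log(q/m)$. Call a branch vertex \emph{regular} if it is fixed and $j_v\le d_v/\sqrt\xi$. Apply Lemma~\ref{le:cyc}~ii) and iii) with $\nu_0\asymp\sqrt{qm}$ and $K$ a small multiple of $\xi$. On $\mathcal E$, the expected number of irregular vertices of degree $h$ is at most
\[
\sqrt\xi\,n_h\bigl(CK^{-2}+C^Km/q\bigr)\le Cn_h\xi^{-3/2}.
\]
Group the branch vertices into $O(\xi)$ \emph{classes} according to $\lfloor\log_2\hd_v\rfloor$. By Markov's inequality and a union bound, with high probability the proportion of irregular vertices is at most $\xi^{-1/4}$ in every class.

Let $\mathcal G$ be the event that this holds and that $|q'/q-1|\le\eps_n$, where $\eps_n\to0$ slowly. On $\mathcal G$ we have $N\sim m$. The irregular vertices also contribute a vanishing fraction of each of the sums $\sum\kappa_v$, $\sum\kappa_v^2$ and $\sum\hd_v$.

\emph{Step 3: a single vertex.} Let $u\sim\ell$, $\lambda'=O(u)$ and $\omega(t)=1-e^{-t/u}$. Let $Y$ be the ultra log-concave variable on $\{0,\dots,b\}$ with $\rho(y)=\lambda'\omega(b-y)$. Put $z=z(b,u,\lambda')$ and $E(r)=\sum_{i=1}^ri/(e^{i/u}-1)$. We claim that, uniformly in $b\ge2$,
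\begin{equation}\label{eq:one}
\bE Y\sim\lambda'z,\qquad \bE(Y)_2\sim(1-1/b)(\lambda'z)^2,\qquad \bE E(b-Y)\sim u^2\Li(z).
\end{equation}
We use the identities
\[
\bE Y=\lambda'\bE\omega(b-Y),\qquad
\bE(Y)_2=\lambda'\bE[Y\omega(b-Y)]=\lambda'^2\bE[\omega(b-Y)\omega(b-Y-1)].
\]

If $b\le\sqrt u$, then $\omega(r)\sim r/u$ and $E(r)\sim ur$ for $1\le r\le b$, and $z\sim b/(\lambda'+u)$. The identities become $\bE Y\sim(\lambda'/u)(b-\bE Y)$ and $\bE(Y)_2\sim(\lambda'/u)((b-1)\bE Y-\bE(Y)_2)$. These give \eqref{eq:one}.

If $b>\sqrt u$, then $uz\to\infty$, and \eqref{eq:ulc} gives $\Var Y=O(uz)=o(u^2z^2)$. As $\omega$ is $1/u$-Lipschitz, $\bE Y/\lambda'=\omega(b-\bE Y)+o(z)$. The map $t\mapsto t-\omega(b-\lambda't)$ has slope at least one and vanishes at $z$. So $\bE Y\sim\lambda'z$. Consequently $\omega(b-Y)$ and $\omega(b-Y-1)$ equal $z+o(z)$ in $L^2$, which gives the second claim. For the third, $E$ is $u$-Lipschitz and $E(r)=u^2\Li(\omega(r))+O(u)$, by comparison with $u^2\int_0^{r/u}t\,dt/(e^t-1)$.

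\emph{Step 4: dropping the constraint on the total length.} Condition as in (B), and assume that $\mathcal G$ holds. All estimates below are uniform in this conditioning. Put $b_v=d_v-j_v-1$. For regular $v$ we have $b_v\sim d_v-1$ and $b_v\ge2$.

For $u\sim\ell$, let $\bP_u$ be the law on the triples of (B), now with arbitrary total size $Q$, that is proportional to $e^{-Q/u}$. Given $(Y_v)_v$, the lengths are the variables of Lemma~\ref{le:llt} with $M=N-1$ and $r_v=b_v-Y_v$. Since $\sum_vY_v=N-2$, we always have $B\asymp S$. Summing out the lengths and counting skeletons by their codes, we find that the law of $(Y_v)_v$ is proportional to
\[
\prod_v\frac1{Y_v!}\prod_{i=1}^{b_v-Y_v}\frac1{\omega(i)}\qquad\text{on}\qquad\sum_vY_v=N-2 .
\]
For any $\lambda'$, this is the law of independent variables as in Step~3, with $b=b_v$, conditioned on their sum.

Fix a small $\eps>0$. Let $\bP^\pm$ be the unconditioned law with $\lambda'=(1\pm\eps)\lambda$, and put $\kappa_v^\pm=\lambda'z(d_v-1,\ell,\lambda')$. The equation $\kappa_v=\lambda(1-e^{-(d_v-1-\kappa_v)/\ell})$ and the bound $\lambda=O(\ell)$ show that
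\[
c\eps\kappa_v\le\pm(\kappa_v^\pm-\kappa_v)\le C\eps\kappa_v .
\]
For regular $v$, \eqref{eq:one} gives $\bE^\pm Y_v\sim\kappa_v^\pm$. For all $v$ we have $\bE^\pm Y_v\le\rho(0)\le C\kappa_v$ and $E(b_v)\le CL\hd_v$. So the irregular vertices are negligible in the sums below.

By Chebyshev's inequality, $\sum_vY_v$ exceeds $N-2$ with high probability under $\bP^+$, and is less than $N-2$ with high probability under $\bP^-$. Efron's theorem therefore gives, for $g\ge0$,
\begin{equation}\label{eq:sand}
\bE_ug(Y)\le2\,\bE^+g(Y)\ \text{ if $g$ is increasing},\qquad
\bE_ug(Y)\le2\,\bE^-g(Y)\ \text{ if $g$ is decreasing}.
\end{equation}
We draw the following conclusions under $\bP_u$.

\begin{itemize}
\item Under $\bP^\pm$, the sum $\sum_v(Y_v)_2$ has mean $(1+O(\eps))\sigma_n^2$. By \eqref{eq:ulc} its variance is $O(\sigma_n^3)$. Letting $\eps\to0$ in \eqref{eq:sand} gives $\sigma_F/\sigma_n\to1$.
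\item Likewise $\sum_vE(b_v-Y_v)$ is monotone, is at most $Cq$, and has variance $O(\ell^2m)=o(q^2)$ under $\bP^\pm$. With \eqref{eq:one} and \eqref{eq:sys} we get $\bE_uQ\sim q$.
\item Only $O(\eps^{-2})$ vertices have $\kappa_v\ge\eps\sigma_n$. They are regular for large $n$, and Chebyshev's inequality applies to each. For the others, the bound on $\bE2^Y$ gives $\bP^+(Y_v\ge C\eps\sigma_n)\le e^{-\eps\sigma_n}$. As $\sigma_n\ge c\sqrt m$, we get $\max_v|Y_v-\kappa_v|=o_p(\sigma_n)$.
\item At least $m/3$ fixed vertices have $\kappa_v\le C$, and hence $\bP^+(Y_v=0)\ge c$. So $F$ has at least $cm$ leaves with high probability.
\end{itemize}

For b), let $p=l/\sigma_F\le1$. Then
\[
\psi_F(l)=\sum_vp(Y_v-1)^+\min(1,pY_v),\qquad\psi(l)\asymp\sum_v\min(p\kappa_v,p^2\kappa_v^2).
\]
Let $K$ be large, and consider a class in which $\kappa_v\asymp\kappa\ge K$. By the inequalities of Chebyshev and Markov, at least half of its regular members have $Y_v\ge\kappa_v/2$, except with $\bP^-$-probability $C/\kappa$. These probabilities sum to $O(1/K)$. Outside the exceptional events, $\psi_F(l)$ is at least a constant times the contribution of these classes to $\psi(l)$, for all $p$ at once. The other classes contribute $O(Kp^2m)$, whereas $\psi_F(l)\ge p^2\sum_v(Y_v-1)^+\ge cp^2m$. By \eqref{eq:sand}, b) holds under $\bP_u$.

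Claim c) under $\bP_u$ follows from \eqref{eq:sand} and the bound $\bE^+(Y_v)_2\le(\bE^+Y_v)^2\le C\kappa_v^2$.

\emph{Step 5: restoring the constraint.} For $u\asymp\ell$, Lemma~\ref{le:llt} gives
\[
\frac d{du}\bE_uQ=u^{-2}\Var_uQ\ge cS\asymp q/\ell .
\]
Since $\bE_\ell Q\sim q\sim q'$, there is $u\sim\ell$ with $\bE_uQ=q'$. We fix this value.

Each $Y_v$ remains ultra log-concave under $\bP_u$. Indeed, the sum of the other variables is log-concave, and its range contains $\{0,\dots,N-2\}$. By negative correlation and \eqref{eq:ulc},
\[
\Var_u\bigl(\bE_u[Q\mid Y]\bigr)\le\sum_v\Var_uE(b_v-Y_v)\le u^2\sum_v\bE_uY_v\le u^2N .
\]
So $\bE_u[Q\mid Y]=q'+O(u\sqrt S)$ with probability at least $1/2$. Lemma~\ref{le:llt} gives $\bP_u(Q=q')\ge c/(u\sqrt S)$.

The true conditional law is $\bP_u(\,\cdot\mid Q=q')$. By the upper bound in Lemma~\ref{le:llt}, it is at most $C\bP_u$ on events that depend only on $(Y_v)_v$ and half of the edge lengths. The conclusions of Step~4 therefore carry over. The law of large numbers for each half of the edges gives $\nu/(m\ell)\to1$. This proves a), b) and c).

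If $\Delta=o(\Sigma)$, then $\Delta=o(S)$. The same comparison then holds for events that depend on $(Y_v)_v$ and a single partition $\pi_v$. Let $H_v=\sum_{i\le r_v}G_{v,i}$ be its largest part. Then
\[
\bE_u[e^{H_v/(2u)}\mid Y]=\prod_{i=1}^{r_v}\frac{\omega(i)}{\omega(i-1/2)}\le\frac{\omega(r_v+1/2)}{\omega(1/2)}\le C\hd_v .
\]
A union bound gives $\max_vH_v=O_p(L\log S)$.

Finally let $\Delta\to\infty$, and pick a regular vertex $v$ in the top class. With $z=z(b_v,u,\lambda')$ we have $b_v-\lambda'z\ge uz\asymp\Delta$. So \eqref{eq:one}, \eqref{eq:ulc} and \eqref{eq:sand} show that $r_v\ge c\Delta$ with high probability. Given this, $H_v$ has mean at least $cL\log\Delta$ and variance $O(L^2)$ under $\bP_u$. Chebyshev's inequality and the comparison above complete the proof of d).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} L. Addario-Berry and S. Donderwinkel. Random trees have height $O(\sqrt n)$. \emph{Ann. Probab.} 52 (2024), 2238--2280.
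\bibitem{Al} D. Aldous. The continuum random tree II: an overview. In \emph{Stochastic Analysis (Durham, 1990)}, Cambridge Univ. Press, 1991, 23--70.
\bibitem{AP} D. Aldous and J. Pitman. Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent. \emph{Probab. Theory Related Fields} 118 (2000), 455--482.
\bibitem{BD} L. Bartholdi and P. Diaconis. An algorithm for uniform generation of unlabeled trees (P\'olya trees), with an extension of Cayley's formula. arXiv:2411.17613.
\bibitem{BR} A. Blanc-Renaudie. Limit of trees with fixed degree sequence. arXiv:2110.03378.
\bibitem{BM} N. Broutin and J.-F. Marckert. Asymptotics of trees with a prescribed degree sequence and applications. \emph{Random Structures Algorithms} 44 (2014), 290--316.
\bibitem{Ef} B. Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36 (1965), 272--279.
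\bibitem{Fr} B. Fristedt. The structure of random partitions of large integers. \emph{Trans. Amer. Math. Soc.} 337 (1993), 703--735.
\bibitem{GJW} B. Gittenberger, E. Y. Jin and M. Wallner. On the shape of random P\'olya structures. arXiv:1707.02144.
\bibitem{HM} B. Haas and G. Miermont. Scaling limits of Markov branching trees with applications to Galton--Watson and random unordered trees. \emph{Ann. Probab.} 40 (2012), 2589--2666.
\bibitem{HP} F. Harary and G. Prins. The number of homeomorphically irreducible trees, and other species. \emph{Acta Math.} 101 (1959), 141--162.
\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.} 11 (1983), 286--295.
\bibitem{Jo} A. Joyal. Une th\'eorie combinatoire des s\'eries formelles. \emph{Adv. Math.} 42 (1981), 1--82.
\bibitem{MM} J.-F. Marckert and G. Miermont. The CRT is the scaling limit of unordered binary trees. \emph{Random Structures Algorithms} 38 (2011), 467--501.
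\bibitem{Ne} E. H. Neville. The codifying of tree-structure. \emph{Proc. Cambridge Philos. Soc.} 49 (1953), 381--385.
\bibitem{PS} K. Panagiotou and B. Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields} 170 (2018), 801--820.
\bibitem{S19} B. Stufler. The continuum random tree is the scaling limit of unlabelled unrooted trees. \emph{Random Structures Algorithms} 55 (2019), 496--528. arXiv:1412.6333.
\bibitem{S25} B. Stufler. Probabilistic enumeration and equivalence of nonisomorphic trees. \emph{Discrete Math. Theor. Comput. Sci.} 27:3 (2025), \#18.
\end{thebibliography}

\end{document}
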